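\documentclass[a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\epsilon{\varepsilon}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ua{\underline{a}}
\def\dist{\operatorname{dist}}
\def\MM{\mathbf{M}}
\def\LL{\mathbf{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Hardness of computing the Lagrange and Markov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deciding whether a given short interval meets the Lagrange spectrum, or the Markov spectrum, is NP-hard under randomized reductions.
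\end{abstract}

\maketitle

\section{Introduction}
To a bi-infinite sequence $\ua=(a_n)_{n\in\ZZ}$ of positive integers one attaches the \emph{heights}
\[
\lambda_n(\ua)=[a_n;a_{n+1},a_{n+2},\ldots]+[0;a_{n-1},a_{n-2},\ldots].
\]
The \emph{Markov value} of $\ua$ is $\sup_n\lambda_n(\ua)$ and its \emph{Lagrange value} is $\limsup_{n\to+\infty}\lambda_n(\ua)$. The finite Markov values form the \emph{Markov spectrum} $\MM$, which records the minima of indefinite binary quadratic forms. The finite Lagrange values form the \emph{Lagrange spectrum} $\LL$, which records how well irrational numbers are approximated by rationals. Both sets are closed and $\LL\subset\MM$. They are discrete below $3$ and they contain a half-line, see~\cite{CF}. In between they have a complicated structure: for instance, Moreira~\cite{Mo} proved that they have positive Hausdorff dimension in every interval $(3,3+\epsilon)$.

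Delecroix, Matheus and Moreira~\cite{DMM} gave an algorithm that approximates both spectra within Hausdorff distance $1/Q$ in time polynomial in $Q$. Its pictures have helped to locate new gaps~\cite{JMM}. The cost is exponential in the number of correct digits, and since the dimension is positive this cannot be avoided if one wants the whole picture. The search for a gap, however, is a local matter, and one may hope to zoom in on a given point much faster.

This is what the usual definition of the complexity of a subset of $\RR$ measures, see~\cite{BC}. A closed set $\mathbf{S}$ is \emph{computable in polynomial time} if there is an algorithm which, given an integer $m$ and a dyadic number $t$ with $O(m)$ digits, stops after $m^{O(1)}$ steps and answers
\[
\text{``yes'' if } \dist(t,\mathbf{S})<2^{-m},
\qquad
\text{``no'' if } \dist(t,\mathbf{S})>2^{1-m}.
\]
Either answer is allowed in the remaining cases. Many fractals have this property, among them hyperbolic and parabolic Julia sets~\cite{Br}, while Julia sets of high complexity have been obtained by constructing special parameters~\cite{BBY}. As far as we know, it was open whether $\LL$ and $\MM$ are computable in polynomial time, and no hardness result was available for them. We show that the satisfiability problem is encoded in these two sets.

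\begin{theorem}
\label{thm:main}
Let $\epsilon>0$. There is a randomized polynomial time algorithm which, given a Boolean formula $\Phi$ in conjunctive normal form, outputs an integer $m$ written in unary and a number $t\in 2^{-m-2}\ZZ\cap(3,3+\epsilon)$ such that
\begin{itemize}
\item if $\Phi$ is satisfiable, then $\dist(t,\LL)<2^{-m}$;
\item if $\Phi$ is not satisfiable, then $\dist(t,\MM)>2^{1-m}$ with probability at least $2/3$.
\end{itemize}
\end{theorem}

A polynomial time algorithm for one of the spectra would thus give $\mathrm{NP}\subset\mathrm{coRP}$. This inclusion implies that NP equals ZPP, the class of problems that can be solved without error in expected polynomial time.

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{ZPP}$, neither $\LL$ nor $\MM$ is computable in polynomial time. The same holds for their intersections with $[3,3+\epsilon]$, for every $\epsilon>0$.
\end{corollary}

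\begin{remark}
Randomness enters only in Step 2 of Section~\ref{sec:construction}. We do not prove hardness under deterministic reductions.
\end{remark}

Here is an outline of the proof. Heights close to $3$ have the form $3+[0;X]-[0;Y]$, where $X$ and $Y$ are infinite words. If $X$ and $Y$ begin with the same word $W$, then their leading digits cancel, and $W$ is seen only through the derivative of the corresponding M\"obius map. Take for $W$ a succession of long runs of ones separated by $22$. To first order, this derivative determines the lengths of the runs, but not their order. To second order, it determines the sums of the lengths of consecutive runs. Recovering an order from these sums is NP-hard.

Such a word $W$ cannot be placed next to the origin, because the heights inside $W$ would exceed the height at the origin. We place it after two prefixes $P$ and $Q$, which are tuned so that the same cancellation occurs. We must then make sure that every sequence whose Markov value is close to $t$ uses these prefixes. For this we follow an idea of Erazo, Lima, Matheus, Moreira and Vieira~\cite{ELMMV}, who obtained such a local uniqueness property by choosing long runs of ones at random and counting the competing words. The counting goes back to the description of the words near $3$ by Erazo, Guti\'errez-Romo, Moreira and Roma\~na~\cite{EGMR}. We quote one theorem from~\cite{EGMR} and prove the versions of the other statements that we need.

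The article is organized as follows. Section~\ref{sec:prelim} collects facts on sequences with Markov value close to $3$, and Section~\ref{sec:count} bounds the number of competing words. In Section~\ref{sec:blocks} we introduce a coordinate suited to long runs of ones. The prefixes $P$ and $Q$ are built in Section~\ref{sec:prefix}. Section~\ref{sec:paths} translates satisfiability into a problem on consecutive sums, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminary facts on Markov values close to $3$}
\label{sec:prelim}

Throughout the text $N$ is a large even integer. Implied constants are absolute and $o(1)$ refers to $N\to\infty$. We set
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \eta=\varphi^{-2},\qquad R=2N\log\varphi,
\]
so that $\eta^N=e^{-R}$.

For $X=x_1x_2\ldots\in\{1,2\}^\NN$ we write $[X]=[0;x_1,x_2,\ldots]$. A finite word $w$ has length $|w|$ and reversal $w^T$, and $\overline{w}$ is the bi-infinite word of period $w$. The \emph{size} $\ell(w)$ is twice the logarithm of the denominator of $[0;w]$. We use the following standard facts. One has $\ell(w^T)=\ell(w)$ and
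\begin{equation}
\label{eq:size}
\ell(v)+\ell(w)\leq\ell(vw)\leq\ell(v)+\ell(w)+\log4 .
\end{equation}
If $w$ is the longest common prefix of $X$ and $X'$, then $|[X]-[X']|\asymp e^{-\ell(w)}$. By~\eqref{eq:size}, for each nonempty word $u$ there is a number $\ell_u\geq\ell(u)$ with $\ell(u^n)=n\ell_u+O(1)$. We have $\ell_u\asymp|u|$, $\ell_1=2\log\varphi$ and $\ell_2=2\log(1+\sqrt2)$.

\subsection{Admissible sequences}
A bi-infinite sequence is \emph{admissible} if its Markov value is at most $3+4\eta^N$. A finite word is admissible if it is a factor of an admissible sequence.

An affine function $\psi$ with slope in $[0,1]$ defines the \emph{mechanical word} $(\lfloor\psi(i+1)\rfloor-\lfloor\psi(i)\rfloor)_{i\in\ZZ}$. Its image under $0\mapsto11$, $1\mapsto22$ is a \emph{doubled mechanical word}. By Markov's theorem, a sequence with Markov value less than $3$ is a doubled mechanical word of rational slope (see~\cite{CF,Re}).

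\begin{theorem}[\cite{EGMR}, Theorem 1.1]
\label{thm:EGMR}
For $n\geq68$, every factor of length $n$ of a sequence with Markov value at most $3+6^{-3n}$ is also a factor of a sequence with Markov value at most $3-6^{-3n}$.
\end{theorem}

Hence \emph{every admissible word of length at most $N/10$ is a factor of a doubled mechanical word}. In particular, admissible sequences use only the letters $1$ and $2$ and do not contain $121$.

Given infinite words $X$ and $Y=11Y'$, let $\langle X,Y\rangle$ be the sequence $X^T\,22\,Y'$ with origin at the first of the two displayed letters. The identity $[2Y']+[11Y']=1$ gives
\begin{equation}
\label{eq:height}
\lambda_0\langle X,Y\rangle=3+[X]-[Y].
\end{equation}
By compactness, each element of $\MM\cap(3,3+4\eta^N]$ is the height at the origin of an admissible sequence. The letter at the origin is then a $2$, and so is one of its neighbours. After a reversal if necessary, this sequence has the form $\langle X,Y\rangle$.

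\subsection{Periodic runs}
The \emph{Markov periods} are the words $1$ and $2$ and, for each reduced fraction $0<h/p<1$, a period of length $2p$ of the doubled mechanical word of slope $h/p$. For a Markov period $u$, a \emph{$u$-run} in a sequence is a maximal factor which is also a factor of $\overline{u}$. We set $\nu_u=1$ if $|u|=1$ and $\nu_u=2$ otherwise.

\begin{lemma}
\label{lem:runs}
Let $u$ be a Markov period with $|u|\leq N/200$. In an admissible sequence, consider a $u$-run of length at least $10|u|$ and of size $\rho\leq\infty$ which has a last letter.
\begin{enumerate}
\item This letter occupies one of $\nu_u$ prescribed positions in the period.
\item There is an infinite word $V$, depending only on $u$ and on this position, such that the letters following the run agree with $V$ on a prefix of size at least $\min(\rho,R)-O(|u|)$. Apart from its first two letters, $V$ is a factor of $\overline{u}$.
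\end{enumerate}
\end{lemma}

\begin{proof}
We first find a bi-infinite word $\Omega$ which agrees with the sequence on the run and on the next four letters, and which has two decompositions
\begin{equation}
\label{eq:skew}
\Omega=X^T\,1122\,X=X'^T\,2211\,X' .
\end{equation}
The two central factors will lie in the zone of agreement, at an even distance $O(|u|)$ from its right end. The word $V$ will be the part of $\Omega$ after the run.

A mechanical word does not contain both $00$ and $11$. So for $u=1$ we can take $\Omega=\ldots1122\,11\ldots$ with a single pair $22$, and symmetrically for $u=2$.

Now let $u$ have slope $h/p$ with $p\geq2$. The last $10|u|$ letters of the run and the next four letters come from an affine function $\psi$. After a translation of $\ZZ^2$ there is an index $i_0$ such that $\lfloor\psi(i)\rfloor=\lfloor ih/p\rfloor$ for $i_0-8p\leq i<i_0$, but not for $i=i_0$. Say that $(i,y)\in\ZZ^2$ is \emph{low} if $y\leq\psi(i)$ and \emph{high} otherwise, and call $py-ih$ its \emph{level}. In the $8p$ columns before $i_0$, the low points are those of level at most $0$.

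Let $A$ be a point of level at least $2$ in column $i_0$ or $i_0+1$, and let $B$ be the point of level $1$ in the $p$ columns before $i_0$. Then $2B-A$ is low and $B$ is high, so $A$ is high. In the same way, the points of level at most $-1$ in these two columns are low. Therefore column $i_0$ contains a point $A_0$ which is either low of level $1$ or high of level $0$. This leaves two values for $i_0$ modulo $p$ and proves (1).

In the first case the slope of $\psi$ exceeds $h/p$. Hence, from column $i_0-8p$ up to column $i_0+1$, the low points are those of the set
\[
\{\text{level}\leq0\}\cup\{\text{level}=1,\ i\geq i_0\}.
\]
In the second case the same holds for the set $\{\text{level}\leq-1\}\cup\{\text{level}=0,\ i<i_0\}$. Let $\Omega$ be the doubled word read along the upper boundary of this set. The central symmetries about $A_0$ and about $A_0-(p,h)$ both exchange the set and its complement, except at their centre. Exactly one of the two centres belongs to the set. This gives~\eqref{eq:skew}.

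Write the admissible sequence as $U^T\,1122\,W$ and as $U'^T\,2211\,W'$, with the same central factors as in~\eqref{eq:skew}. By~\eqref{eq:height}, both $[11U]-[11W]$ and $[11W']-[11U']$ are at most $4e^{-R}$. The words $U$ and $U'$ agree with $X$ and $X'$ on prefixes of size at least $\rho-O(|u|)$. Thus
\[
[W]\geq[X]-\gamma
\quad\text{and}\quad
[W']\leq[X']+\gamma,
\qquad\text{where }\gamma=e^{-\min(\rho,R)+O(|u|)} .
\]
Let $T$ and $T_\Omega$ be the tails of the sequence and of $\Omega$ after the zone of agreement. Deleting a common prefix of even length $O(|u|)$ preserves the order of two continued fractions and multiplies their difference by $e^{O(|u|)}$. The two inequalities therefore give $|[T]-[T_\Omega]|\leq\gamma e^{O(|u|)}$, which is (2).
\end{proof}

The lemma also applies from right to left, as the reversal of $\overline{u}$ is a shift of $\overline{u}$. The case $u=1$ will be used often.

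\begin{corollary}
\label{cor:ones}
In an admissible sequence, a maximal run of $n\geq10$ ones is continued, at each of its ends, by $22$ and then by at least $\min(n,N)-O(1)$ ones.
\end{corollary}

\section{The number of words without long runs of ones}
\label{sec:count}

It is shown in~\cite{EGMR} that the dimension of the spectra near $3$ comes mainly from words with long runs of ones. In this section we bound the number of the other words at a finite scale. Let $k=\lfloor(\log N)^{3/2}\rfloor$ and let $s>0$ be the solution of
\begin{equation}
\label{eq:s}
e^{-sR}=\tfrac32\,s .
\end{equation}
Note that $sR\sim\log N$.

\begin{proposition}
\label{prop:count}
Let $kR\leq S\leq2kR$. The number of admissible words of size at most $S$ which do not contain $0.8N$ consecutive ones is at most $N^{O(1)}e^{sS}$.
\end{proposition}

\begin{proof}
These words have length $O(kN)$. Set $K=(\log N)^2$. Call a word \emph{repetitive} if it contains a factor of $\overline{u}$ of length at least $N/200$, for some Markov period $u$ with $|u|\leq N/K$.

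\textbf{Words that are not repetitive.}
Cut the word into pieces of length $\lfloor N/20\rfloor$ and a shorter last piece. Two consecutive pieces form a factor of a doubled mechanical word. Lines split a set of $n$ points of the plane in $O(n^2)$ ways, so there are $N^{O(1)}$ choices for the first piece. We claim that each piece leaves $O(K^2)$ choices for the next one, once its length is fixed. The total is then $N^{O(1)}\exp(O(k\log K))$, which is less than $e^{sS}$.

A full piece is not constant, so its division into pairs is determined. It prescribes $\lfloor\psi(i)\rfloor$ for $0\leq i\leq n$, where $N/41\leq n\leq N/40$ and we normalize $\lfloor\psi(0)\rfloor=0$. Fix one such function $\psi$. By Dirichlet's theorem its slope is within $3/(pn)$ of a reduced fraction $h/p$ with $p\leq n/3$. Write $\psi(i)=ih/p+x_i$. The monotone sequence $\lfloor px_i\rfloor$ takes at most four values for $0\leq i\leq n$. Where it is constant, the word is mechanical of slope $h/p$. As our word is not repetitive, we get $2p>N/K$.

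On $p$ consecutive integers $x_i$ varies by at most $1/p$. Among the corresponding values of $\psi$ modulo $1$, each arc of length $4/p$ therefore contains at least one and at most $O(1)$. Let $\psi'$ be another function that gives the same piece. It follows that $|\psi'-\psi|\leq4/p$ at some point of $[0,n/3]$ and at some point of $[2n/3,n]$. Hence $\psi'-\psi=O(1/p)$ on $[0,3n]$. Above this interval only $O(n/p)=O(K)$ points of $\ZZ^2$ are that close to the graph of $\psi$. The next piece is determined by the way the graph of $\psi'$ splits these points, and the claim follows.

\textbf{Repetitive words.}
There are $O(N^2)$ choices for $u$, and we fix one. Extend the word $w$ to an admissible sequence and apply Lemma~\ref{lem:runs} repeatedly in both directions. After $O(k)$ steps the total loss in size is $O(kN/K)=o(N)$. So $w$ is covered by $O(k)$ consecutive $u$-runs, each of size $\gg N$, except for at most two letters between one run and the next. Two distinct runs overlap in fewer than $|u|$ letters.

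Cut $w$ after the last letter of each run, $w=w_0w_1\cdots w_nw_{n+1}$. There are $N^{O(1)}$ choices for $w_0$, $w_1$ and $w_{n+1}$. Let $2\leq i\leq n$ and suppose that $w_{i-1}$ is known. By Lemma~\ref{lem:runs}, the word $w_i$ is determined by its length, and at most $\nu_u$ among any $|u|$ consecutive lengths can occur. Up to $O(|u|)$, its size equals $|w_i|\ell_u/|u|$, and also the size of the corresponding run. Applying the lemma from run $i-1$ to run $i$ and back, we find that
\[
\ell(w_i)=\ell(w_{i-1})+O(|u|)
\qquad\text{or}\qquad
\ell(w_i)\geq R-O(|u|).
\]
The first alternative allows $O(1)$ words, for each of which $e^{-s\ell(w_i)}=o(1)$. The second one is excluded by hypothesis if $u=1$. If $u\neq1$, then, since $s|u|=o(1)$, the sum of $e^{-s\ell(w_i)}$ over the second alternative is at most
\[
(1+o(1))\,\nu_u\,\frac{e^{-sR}}{s\,\ell_u}=\frac{3\nu_u}{2\ell_u}+o(1).
\]
For $u=2$ we have $3/(2\ell_2)<0.86$. If $|u|>1$, then $u$ contains $11$ and $22$, so that $\ell_u\geq2\log10$ and $3/\ell_u<0.66$.

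In all cases the sum of $e^{-s\ell(w_i)}$ over the possible $w_i$ is at most $0.9$. Hence the sum of $e^{-s(\ell(w_2)+\cdots+\ell(w_n))}$ over all $n$ and all $(w_2,\ldots,w_n)$ is at most $10$. Each term is at least $e^{-sS}$ by~\eqref{eq:size}, so there are at most $10e^{sS}$ terms.
\end{proof}

\section{Continued fractions with long runs of ones}
\label{sec:blocks}

\subsection{A change of coordinate}
We set
\[
\theta=-\eta,\qquad b=\frac49,\qquad c=-\frac59,\qquad \kappa=\frac{2\varphi^2}{3},
\qquad
D(z)=\frac{1-z}{1-bz},\qquad G(z)=\frac{z}{1-\kappa z},
\]
and for $X\in\{1,2\}^\NN$ we define
\[
Z(X)=\frac1\kappa\cdot\frac{[X]-1/\varphi}{[X]+\varphi}.
\]
From $[1X]=1/(1+[X])$ and $[22X]=(2+[X])/(5+2[X])$ one computes
\[
Z(1X)=\theta Z(X),\qquad Z(22X)=\theta^3D(Z(X)),\qquad [X]=1/\varphi+\sqrt5\,\kappa\,G(Z(X)).
\]
Thus~\eqref{eq:height} becomes
\begin{equation}
\label{eq:tau}
\lambda_0\langle X,Y\rangle=3+\sqrt5\,\kappa\,\tau(X,Y),
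\qquad\text{where }\tau(X,Y)=G(Z(X))-G(Z(Y)).
\end{equation}

The \emph{block of exponent $p$} is the word $(p)=1^{p-3}22$, and $(p_1,\ldots,p_j)$ denotes a concatenation of blocks. We allow a last block $(\infty)=111\ldots$ and agree that $\theta^\infty=0$. Prefixing by $(p)$ acts on the coordinate $Z$ as the map $\theta^pD$, and
\begin{equation}
\label{eq:D}
D(z)=1+cz+O(z^2),
\qquad
D(z)-D(z')=\frac{c\,(z-z')}{(1-bz)(1-bz')}.
\end{equation}
Let $W=(p_1,\ldots,p_j)$. Let $z_i$ and $z_i'$ be the coordinates of the words obtained from $WX$ and $WX'$ by deleting the first $i$ blocks. Then
\begin{equation}
\label{eq:diff}
z_0-z_0'=\frac{c^j\,\theta^{p_1+\cdots+p_j}\,(z_j-z_j')}{\prod_{i=1}^j(1-bz_i)(1-bz_i')},
\qquad
G(z_0)-G(z_0')=\frac{z_0-z_0'}{(1-\kappa z_0)(1-\kappa z_0')}.
\end{equation}
Let $f_W$ be the M\"obius map such that $G(Z(WX))=f_W(Z(X))$. Taking $X=(\infty)$ in the definition of the $z_i$, we have
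\begin{equation}
\label{eq:mu}
f_W'(0)=c^j\,\theta^{p_1+\cdots+p_j}\mu_W,
\qquad\text{where }\mu_W=(1-\kappa z_0)^{-2}\prod_{i=1}^j(1-bz_i)^{-2}.
\end{equation}

\begin{lemma}
\label{lem:inL}
Let $X=(N,N+10,\ldots,\infty)$ and $Y=(4N,\ldots,\infty)$, where all the exponents that are not displayed are at least $N+10$. Then $\langle X,Y\rangle$ is admissible and $\lambda_0\langle X,Y\rangle\in\LL$.
\end{lemma}

\begin{proof}
The height at a letter $1$ is less than $3$. Consider a letter $2$ adjacent to a run of $p-3$ ones, the other letter of its pair being adjacent to a run of $p'-3$ ones. By~\eqref{eq:tau} its height is
\[
3+\sqrt5\,\kappa\left(\theta^p-\theta^{p'+2}+O(\eta^{2N})\right).
\]
Since $N$ is even, the bracket is $\eta^N+O(\eta^{2N})$ at the origin. There is one other letter with $p=N$, and it has $p'=N+10$. All remaining letters have $p\geq N+10$ and $p'\geq N$. So the largest height is at the origin, and the sequence is admissible because $\sqrt5\,\kappa<3.91$.

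Now truncate the two infinite runs at length $n$ and repeat the resulting word periodically. The Markov values of these periodic sequences belong to $\LL$ and tend to $\lambda_0\langle X,Y\rangle$ as $n\to\infty$. We conclude because $\LL$ is closed.
\end{proof}

\subsection{Sums of powers of $\theta$}
The number $\theta$ is a root of $x^2+3x+1$. It is a unit of $\QQ(\sqrt5)$ with conjugate $1/\theta$. If $F_n$ denotes the $n$-th Fibonacci number, then
\begin{equation}
\label{eq:norm}
|\operatorname{Norm}(1-\theta^n)|=|2-\theta^n-\theta^{-n}|=5F_n^2\qquad(1\leq n<\infty).
\end{equation}
In particular this is never the square of a rational number.

A \emph{monomial} is a term $\gamma\theta^n$ with $\gamma\in\QQ\setminus\{0\}$ and $n\in\ZZ$. Consider a finite family of monomials $\gamma_i\theta^{n_i}$. Let $d$ be a common denominator of the $\gamma_i$ and let $M=\max(2,d,\sum|d\gamma_i|)$. Order the monomials by increasing exponent, and cut the list wherever two consecutive exponents differ by more than $\Gamma=6\log M$. The resulting groups are called \emph{clusters}.

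\begin{lemma}
\label{lem:cluster}
If $|\sum\gamma_i\theta^{n_i}|\leq\eta^T$, then every cluster whose exponents are at most $T-\Gamma$ has sum zero.
\end{lemma}

\begin{proof}
Otherwise let $x$ be the first nonzero sum of a cluster, and let $n\leq T-\Gamma$ be the largest exponent in that cluster. Then $d\,\theta^{-n}x$ is a nonzero algebraic integer whose conjugate has modulus at most $M$. Hence $|x|\geq\eta^n/M^2$. The later clusters contribute at most $M\eta^{n+\Gamma}$. Since $\eta^\Gamma\leq1/(4M^3)$, the whole sum has modulus larger than $\eta^{n+\Gamma}\geq\eta^T$, a contradiction.
\end{proof}

\section{Two forced prefixes}
\label{sec:prefix}

The purpose of this section is to prove the following statement.

\begin{proposition}
\label{prop:prefix}
Given $N$ and an integer $H$ with $10N\leq H\leq N^2$, a randomized algorithm constructs in time $N^{O(1)}$ two concatenations of blocks $P=(N,N+10,\ldots)$ and $Q=(4N,\ldots,H)$ and an integer $g\geq3H$ with the following properties. Set $\tau_0=f_P(0)-f_Q(0)$.
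\begin{enumerate}
\item The exponents that are not displayed are at least $N+10$.
\item $\theta^gf_P'(0)=f_Q'(0)\,(1+O(\eta^H))$.
\item With probability $1-o(1)$ the pair $(P,Q)$ is \emph{forced}: whenever $\langle X,Y\rangle$ is admissible and $|\tau(X,Y)-\tau_0|\leq|f_Q'(0)|\,\eta^N$, the word $X$ begins with $P$ and the word $Y$ begins with $Q$.
\end{enumerate}
\end{proposition}

\subsection{Construction of $P$ and $Q$}
\label{sec:construction}
Let $k$ and $s$ be as in Section~\ref{sec:count} and let $I=\lfloor2/(s\ell_1)\rfloor\sim2N/\log N$.

\textbf{Step 1.} Start with $P=(N,N+10,N+10)$ and $Q=(4N)$.

\textbf{Step 2.} Append to each word $k$ blocks with exponents $N+10+\xi$, where the $2k$ numbers $\xi$ are drawn independently and uniformly from $\{0,\ldots,I-1\}$. The draw is \emph{balanced} if, for each of the two words, all partial sums of the numbers $\xi-(I-1)/2$ have modulus at most $N/10$. By Kolmogorov's inequality this fails with probability $O(kI^2/N^2)=o(1)$. When it fails, we use instead the balanced draw in which every $\xi$ is $\lfloor I/2\rfloor$.

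\textbf{Step 3.} Let $\omega=\mu_P/\mu_Q-1$, and repeat the following as long as $|\omega|>100\eta^H$. Take the least $p\geq N+10$ such that $\eta^p\leq|\omega|$ and $\theta^p\omega<0$; note that $p\leq H$. Append $(3H-p,p)$ to $P$ and $(2H,H)$ to $Q$.

\textbf{Step 4.} Append $(2H,H)$ to $Q$.

\smallskip
At the beginning of Step 3 we have $\omega=O(k\eta^N)$. By~\eqref{eq:mu}, appending $(3H-p,p)$ multiplies $\mu$ by $(1-b\theta^p)^{-2}(1+O(\eta^{2H}))$. So one round replaces $\omega$ by
\[
\omega+\left(\tfrac89+o(1)\right)\theta^p-\left(\tfrac89+o(1)\right)\theta^H .
\]
Since $\min(\eta^2|\omega|,\eta^{N+11})\leq\eta^p\leq|\omega|$, this decreases $|\omega|$ by an amount $\gg\min(|\omega|,\eta^N)$. Hence there are $O(H)$ rounds. They are carried out by exact arithmetic in $\QQ(\sqrt5)$ on numbers with $N^{O(1)}$ digits.

At the end, $P=(p_1,\ldots,p_j)$ and $Q=(q_1,\ldots,q_j)$ have the same number $j=O(H)$ of blocks, and $\mu_P/\mu_Q=1+O(\eta^H)$. Put $p_{j+1}=q_{j+1}=\infty$ and
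\[
d_i=p_1+\cdots+p_i,\qquad d_i'=q_1+\cdots+q_i .
\]
Because the draw is balanced, $0\leq d_i'-d_{i+2}\leq2N$ for $1\leq i\leq k+1$. A round of Step 3 adds $3H$ to both sums, so the same inequalities hold at the end of each round. It follows that
\begin{equation}
\label{eq:interlace}
d_{i+1}\leq d_i'\quad(1\leq i<j),
\qquad
d_i'\leq d_{i+5}\quad(1\leq i\leq j-5),
\end{equation}
and that $g=d_j'-d_j$ is at least $3H$. With~\eqref{eq:mu}, this gives (1) and (2) of Proposition~\ref{prop:prefix}.

\subsection{Local uniqueness}
An admissible sequence $\langle X,Y\rangle$ is called \emph{sparse} if $X$ and $Y$ both begin with at least $0.7N$ ones. These sequences are handled by the next lemma, which holds for every balanced draw. The others will be handled by counting.

\begin{lemma}
\label{lem:separation}
Let $\langle X,Y\rangle$ be sparse. Let $i$ and $i'$ be the largest integers in $[0,j]$ such that $X$ begins with $(p_1,\ldots,p_i)$ and $Y$ begins with $(q_1,\ldots,q_{i'})$. Then
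\[
|\tau(X,Y)-\tau_0|\gg\max\left(|c|^i\eta^{d_{i+1}},\ |c|^{i'}\eta^{d'_{i'+1}}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $(i,i')\neq(j,j)$. By Corollary~\ref{cor:ones}, the next block of $X$ has an exponent $p\geq0.7N$, and if $p$ is finite, the following block has exponent at least $0.6N$. Moreover $p\neq p_{i+1}$ unless both are infinite. Define $q$ from $Y$ in the same way. By~\eqref{eq:diff},
\[
\tau(X,Y)-\tau_0=(1+o(1))\,U-(1+o(1))\,V,
\quad
U=c^i\theta^{d_i}(\theta^p-\theta^{p_{i+1}}),
\quad
V=c^{i'}\theta^{d'_{i'}}(\theta^q-\theta^{q_{i'+1}}).
\]
We have $|c|^i\eta^{d_{i+1}}\ll|U|\ll|c|^i\eta^{d_i+0.7N}$, and similarly for $V$. It is therefore enough to show that $|U-V|\gg\max(|U|,|V|)$. We do so in all cases but $i=i'=0$, which we treat directly.

If $i\leq i'$ and $i'\geq1$, then $d_{i+1}\leq d'_{i'}$ by~\eqref{eq:interlace}, so $V=o(U)$. If $i\geq i'+6$, then $d'_{i'+1}\leq d_i$, so $U=o(V)$.

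Suppose that $h=i-i'$ lies in $\{1,\ldots,5\}$ and that $U\neq0$. Then
\[
\frac UV=\pm c^h\theta^l\,\frac{1-\theta^n}{1-\theta^{n'}}
\qquad\text{with } l\in\ZZ \text{ and } n,n'\in\{1,2,\ldots,\infty\}.
\]
The numbers of this form in $[1/2,2]$ make up a compact set which does not depend on $N$. We only need to check that it does not contain $1$. If it did, then by~\eqref{eq:norm} both $n$ and $n'$ would be finite and $5^hF_n=9^hF_{n'}$. So $n>n'$, the number $F_n$ is a multiple of $9$, and all its prime factors divide $F_4F_{n'}$. Carmichael's theorem~\cite{Ca} says that for $n>12$ the number $F_n$ has a prime factor which divides no earlier Fibonacci number. The only possibility left is $F_n=144$ and $F_{n'}=80$, which is absurd.

Finally let $i=i'=0$. Then $p\neq N$ and $\tau(X,Y)-\tau_0=\theta^p-\theta^q-\theta^N+O(\eta^{1.3N})$. The quotient $(\theta^p-\theta^q)/\theta^N$ is $0$, or $\theta^l(1-\theta^n)$ with $l\neq0$, or $-\theta^l(1-\theta^n)$, where $1\leq n\leq\infty$. None of these numbers is $1$: this is clear for $n=\infty$ and follows from~\eqref{eq:norm} otherwise. By compactness again, $|\tau(X,Y)-\tau_0|\gg\eta^N$, as required.
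\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prefix}]
Only (3) remains. Since $|f_Q'(0)|\sim|c|^j\eta^{d_j'}$, Lemma~\ref{lem:separation} shows that a sparse sequence with $|\tau(X,Y)-\tau_0|\leq|f_Q'(0)|\eta^N$ has $i=i'=j$. Call a balanced draw \emph{bad} if this inequality holds for some admissible sequence that is not sparse. We bound the number of bad draws. Let
\[
J=k(N+I/2)+10N,\qquad S=J\ell_1,
\]
so that $e^{-S}=\eta^J$. For every balanced draw we have $d_{k+3}\leq d'_{k+1}\leq J-5N$ and $d_j'\geq J$.

Let $\langle X,11Y'\rangle$ be admissible and not sparse, and let $w$ and $w'$ be the longest prefixes of $X$ and $Y'$ of size at most $S$. Neither of them contains $0.8N$ consecutive ones. Otherwise $O(k)$ applications of Corollary~\ref{cor:ones} would give at least $0.8N-O(k)$ ones on both sides of the central pair $22$. By Proposition~\ref{prop:count} there are at most $N^{O(1)}e^{2sS}$ such pairs $(w,w')$. Each of them determines the value of $\tau$ up to $O(\eta^J)$.

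Now take two distinct balanced draws, with outputs $(P,Q)$ and $(\tilde P,\tilde Q)$. The sequence $\langle\tilde P(\infty),\tilde Q(\infty)\rangle$ is sparse by Lemma~\ref{lem:inL}. Applying Lemma~\ref{lem:separation} to it, we see that the two values of $\tau_0$ differ by an amount $\gg|c|^{k+2}\eta^{J-5N}$, which is much larger than $\eta^J$. Hence each pair $(w,w')$ accounts for at most one bad draw. By~\eqref{eq:s} and the choice of $I$, the probability of drawing a bad one is at most
\[
N^{O(1)}e^{2sS}I^{-2k}
=N^{O(1)}\left(\frac{e^{sR}\,e^{s\ell_1I/2}}{I}\right)^{2k}
=N^{O(1)}\left(\frac{e\,\ell_1}{3}+o(1)\right)^{2k}.
\]
This tends to $0$, because $e\,\ell_1/3<0.88$ and $k/\log N\to\infty$.
\end{proof}

\section{Paths with prescribed sums}
\label{sec:paths}

In a graph whose vertices are integers, the \emph{sum} of an edge is the sum of its two endpoints. The constant $180$ below leaves room for a few terms that we will not control in Section~\ref{sec:proof}.

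\begin{proposition}
\label{prop:paths}
From a formula $\Phi$ one can compute in polynomial time finite sets $A$ and $B\subset A+A$ of positive integers, bounded by a polynomial in the length of $\Phi$, such that
\begin{enumerate}
\item no element of $B$ is twice an element of $A$;
\item if $\Phi$ is satisfiable, there is a disjoint union of paths with vertex set $A$ whose edge sums are the elements of $B$, each taken once;
\item if some graph on $A$ with degrees at most $2$ has all but at most $180$ elements of $B$ among its edge sums, then $\Phi$ is satisfiable.
\end{enumerate}
One can also require $|A|$ to exceed any given constant.
\end{proposition}

\begin{proof}
We may assume that each variable has exactly two positive occurrences and one negative occurrence. This is the usual reduction (see~\cite{To}): replace the $n$ occurrences of a variable by new variables $x_i$, $i\in\ZZ/n\ZZ$, add the clauses $\neg x_i\vee x_{i+1}$, and exchange $x_i$ with $\neg x_i$ where needed. We then take $181$ or more copies of the formula on disjoint sets of variables.

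Introduce two indeterminates $g_o$, $h_o$ for each occurrence $o$, and one indeterminate $h_C$ for each clause $C$. For a variable $x$, let $x',x''$ be its positive occurrences and $\bar x$ its negative one. As vertices we take the linear forms
\[
g_o,\qquad h_o-g_o,\qquad h_C-g_o\ \ (o\in C),\qquad g_{x'}+g_{x''}-g_{\bar x},
\]
and as prescribed sums the forms $h_o$, $h_C$ and $g_{x'}+g_{x''}$. Comparing coefficients, one sees that the only ways to write a prescribed sum as the sum of two vertices, distinct or not, are the following edges:
\begin{itemize}
\item for $h_o$, the edge $\{g_o,h_o-g_o\}$;
\item for $h_C$, the edges $\{g_o,h_C-g_o\}$ with $o\in C$;
\item for $g_{x'}+g_{x''}$, the \emph{false edge} $\{g_{x'},g_{x''}\}$ and the \emph{true edge} $\{g_{\bar x},g_{x'}+g_{x''}-g_{\bar x}\}$.
\end{itemize}
Give integer values to the indeterminates, one after the other, so that no nonzero integer linear form whose coefficients have total modulus at most $8$ vanishes. Each choice must avoid polynomially many integers, so the values can be taken polynomially bounded. Distinct vertices remain distinct, so do distinct prescribed sums, and the list above remains complete. Adding a constant to the vertices and twice this constant to the sums makes them positive. This defines $A$ and $B$, and (1) holds.

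Given a satisfying assignment, take all edges of the first kind. For each variable take its true or its false edge according to its value, and for each clause take the edge of one satisfied occurrence. Each $g_o$ has at most two neighbours, one of which has degree $1$, and the other vertices have degree at most $1$. This proves (2).

In the situation of (3), all the sums of one copy of the formula are present. In this copy every $g_o$ lies on its edge of the first kind, and so on at most one other edge. Declare $x$ false if its false edge is present, and true otherwise, in which case its true edge is present. If the occurrence $o$ is not satisfied, then $g_o$ already lies on two edges. So the edge with sum $h_C$ belongs to a satisfied occurrence, for every clause $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{The algorithm}
Let $A$ and $B$ be given by Proposition~\ref{prop:paths}, with $|A|$ larger than a constant depending on $\epsilon$. Set
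\[
r=2|A|+1,\qquad \Delta=r^3,\qquad N=10\,\Delta\max A\geq r^4,
\]
and consider the following sets of multiples of $\Delta$:
\begin{gather*}
\cA=N+\Delta A\subset[N+10,1.1N],
\qquad
\cB=2N+\Delta B\subset[2N,2.2N],\\
\cS=1.5N+\Delta\{1,\ldots,|A|\}\subset[1.5N,1.6N].
\end{gather*}
The elements of $\cS$ will separate the paths. Let $\Sigma$ be the sum of the $r-1$ elements of $\cA\cup\cS$, and define
\begin{gather*}
E=2\Sigma+10N,\qquad H=E+3N\leq(3.2r+13)N,\\
\Lambda=\sum_{n\in\cA\cup\cS}\left(2b\,\theta^n+b^2\theta^{2n}\right)+2bc\sum_{n\in\cB}\theta^n,
\qquad
\delta=c^r\theta^E\left(1+\Lambda+\tfrac12\Lambda^2\right).
\end{gather*}
Construct $P$, $Q$, $g$ and $\tau_0$ by Proposition~\ref{prop:prefix}, and put
\[
t^*=3+\sqrt5\,\kappa\left(\tau_0+f_Q'(0)\,\delta\right),
\qquad
\beta=|f_Q'(0)\,\delta|\,\eta^{2.4N}.
\]
The algorithm outputs the integer $m$ such that $\beta\leq2^{-m}<2\beta$, and an element $t$ of $2^{-m-2}\ZZ$ nearest to $t^*$. We have $m=O(H^2)$, and $t^*$ and $\beta$ are elements of $\QQ(\sqrt5)$ with $N^{O(1)}$ digits, so the running time is polynomial. Moreover $t=3+(\sqrt5\,\kappa+o(1))\eta^N$ lies in $(3,3+\epsilon)$. Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:prefix}(3) and the next two lemmas.

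\begin{lemma}
\label{lem:complete}
If $\Phi$ is satisfiable, then $\dist(t^*,\LL)=o(\beta)$.
\end{lemma}

\begin{lemma}
\label{lem:sound}
If $(P,Q)$ is forced and $\dist(t^*,\MM)\leq10\beta$, then $\Phi$ is satisfiable.
\end{lemma}

Both proofs use the same formula. Let $X=P\,1^gX_1$ and $Y=QY_1$, and put $z_0=Z(X_1)$ and $z_0'=Z(Y_1)$. We have $g\geq H$, and the last exponent of $Q$ is $H$. So~\eqref{eq:diff} and Proposition~\ref{prop:prefix}(2) give
\begin{equation}
\label{eq:reduced}
\frac{\tau(X,Y)-\tau_0}{f_Q'(0)}
=z_0-\frac{z_0'}{1-bz_0'}+O(\eta^H)
=z_0-z_0'-\frac{b\,z_0'^2}{1-bz_0'}+O\left(|\delta|\eta^{2.5N}\right).
\end{equation}

\subsection{From an assignment to a Lagrange value}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Transfer to $\cA$ the paths of Proposition~\ref{prop:paths}(2). List them one after the other with an element of $\cS$ between consecutive paths, and put the unused elements of $\cS$ at the end. This gives an ordering $n_1,\ldots,n_{r-1}$ of $\cA\cup\cS$. Its consecutive sums are the elements of $\cB$, each taken once, together with numbers larger than $2.5N$. Set $n_0=\Sigma+7N$ and
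\[
X_1=(n_0,n_1,\ldots,n_{r-1},3N,\infty),\qquad Y_1=(n_0,n_1,\ldots,n_{r-1},\infty).
\]
By Lemma~\ref{lem:inL}, the number $\lambda_0\langle P\,1^gX_1,QY_1\rangle$ belongs to $\LL$.

Let $z_i$ and $z_i'$ be the coordinates of $X_1$ and $Y_1$ with their first $i$ blocks deleted. By~\eqref{eq:diff},
\begin{equation}
\label{eq:Pi}
z_0-z_0'=c^r\theta^{n_0+\cdots+n_{r-1}}(z_r-z_r')\,\Pi,
\qquad
\Pi=\prod_{i=1}^r\frac{1}{(1-bz_i)(1-bz_i')},
\end{equation}
which here equals $c^r\theta^E\,\Pi$. For $i\leq r-2$, both $z_i$ and $z_i'$ are $\theta^{n_i}+c\,\theta^{n_i+n_{i+1}}+O(\eta^{2.9N})$ by~\eqref{eq:D}. So the logarithm of the $i$-th factor of $\Pi$ is
\begin{equation}
\label{eq:factor}
2b\,\theta^{n_i}+b^2\theta^{2n_i}+2bc\,\theta^{n_i+n_{i+1}}+O(\eta^{2.9N}).
\end{equation}
For $i=r-1$ the same holds without the third term, and for $i=r$ the logarithm is $O(\eta^{3N})$. Hence $\log\Pi=\Lambda+O(r\eta^{2.5N})$, so that $z_0-z_0'=\delta\,(1+O(r\eta^{2.5N}))$. Finally $z_0'^2=O(\eta^{2n_0})=O(\eta^{E+4N})$. The lemma follows from~\eqref{eq:reduced} and~\eqref{eq:tau}.
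\end{proof}

\subsection{From a Markov value to an assignment}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
There is an admissible sequence $\langle X,Y\rangle$ with $|\lambda_0\langle X,Y\rangle-t^*|\leq10\beta$. Since $(P,Q)$ is forced, $X=PX_0$ and $Y=QY_1$. By Corollary~\ref{cor:ones}, both $X_0$ and $Y_1$ begin with at least $N-O(1)$ ones. Thus
\[
f_P(Z(X_0))-f_P(0)=\tau(X,Y)-\tau_0+f_Q(Z(Y_1))-f_Q(0)=O\left(|f_Q'(0)|\eta^N\right),
\]
which gives $Z(X_0)=O(\eta^{g+N})$. So $X_0=1^gX_1$, where $X_1$ begins with at least $N-O(1)$ ones. By Corollary~\ref{cor:ones} again, $X_1$ and $Y_1$ each begin with $5r$ blocks of exponent at least $0.99N$, or with fewer such blocks of which the last is $(\infty)$. We define $z_i$ and $z_i'$ as in the previous proof. By~\eqref{eq:reduced},
\begin{equation}
\label{eq:star}
z_0-z_0'-\frac{b\,z_0'^2}{1-bz_0'}=\delta\left(1+O(\eta^{2.4N})\right).
\end{equation}

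We will apply Lemma~\ref{lem:cluster} three times. Each time there are $O(r)$ monomials and $\log M=O(r)$. So the exponents in a cluster differ by $O(r^2)$, which is less than $\Delta$ and is $o(N)$.

\textbf{The leading term.}
Suppose that $X_1$ and $Y_1$ have exactly $h<4r$ initial blocks $(n_0,\ldots,n_{h-1})$ in common, followed by blocks of exponents $p\neq q$ respectively. Let $n'$ be the first exponent of $Y_1$, and put
\[
T_1=c^h\theta^{n_0+\cdots+n_{h-1}+p},\qquad
T_2=-c^h\theta^{n_0+\cdots+n_{h-1}+q},\qquad
T_3=-b\,\theta^{2n'},\qquad
T_4=-c^r\theta^E .
\]
Terms with an infinite exponent are omitted. If $X_1$ and $Y_1$ are equal or have $4r$ initial blocks in common, then $z_0-z_0'=O(\eta^H)$ and we omit $T_1$ and $T_2$. Let $E_0$ be the least exponent of the terms that are present. By~\eqref{eq:diff} and~\eqref{eq:star}, their sum is $O(r\eta^{E_0+0.99N})$. So every term with exponent at most $E_0+0.9N$ lies in a cluster of sum zero.

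Such a cluster does not contain $T_3$. Indeed, if $T_2$ is present and $h=0$, the exponent of $T_3$ is at least $E_0+0.99N$. In all other cases where $T_3$ is present, it is the only term which is nonzero modulo $\sqrt5$. The cluster contains $T_4$, because $p\neq q$. By~\eqref{eq:norm} it does not contain both $T_1$ and $T_2$. Taking norms we get $h=r$, and then $T_2+T_4\neq0$ because no power of $\theta$ is $-1$. We conclude that
\[
h=r,\qquad T_1=c^r\theta^E,\qquad q>p+0.9N,\qquad 2n_0>E+0.9N .
\]
With $\Pi$ as in~\eqref{eq:Pi}, we can now divide~\eqref{eq:star} by $T_1$:
\begin{equation}
\label{eq:divided}
\Pi\cdot\left(D(z_{r+1})-\theta^{q-p}D(z'_{r+1})\right)-b\,c^{-r}\theta^{2n_0-E}\left(1+O(\eta^{0.99N})\right)
=1+\Lambda+\tfrac12\Lambda^2+O(\eta^{2.4N}).
\end{equation}

\textbf{The expansion to second order.}
First expand~\eqref{eq:divided} up to an error $O(\eta^{1.79N})$. This gives a relation between $O(r)$ monomials. One of them is $-b\,c^{-r}\theta^{2n_0-E}$, and the coefficients of all the others have denominators prime to $5$. The cluster of this monomial cannot have sum zero. Hence $2n_0-E>1.7N$, and its products with the other small terms are $O(\eta^{2.4N})$.

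We now take logarithms in~\eqref{eq:divided} and use~\eqref{eq:factor}, which remains valid for exponents at least $0.99N$. We obtain
\begin{equation}
\label{eq:final}
\sum_{i=1}^{r-1}\left(2b\,\theta^{n_i}+b^2\theta^{2n_i}\right)+2bc\sum_{i=1}^{r-2}\theta^{n_i+n_{i+1}}+\cE-\Lambda=O(\eta^{2.4N}),
\end{equation}
where $\cE$ is a sum of at most $20$ monomials. To be precise, the last two factors of $\Pi$ contribute at most eight monomials to $\cE$, the factor multiplying $\Pi$ in~\eqref{eq:divided} contributes at most eight, and one more is $-b\,c^{-r}\theta^{2n_0-E}$. Every cluster of~\eqref{eq:final} that contains an exponent at most $2.3N$ has sum zero.

\textbf{The vertices.}
The $r-1$ monomials $-2b\,\theta^n$ with $n\in\cA\cup\cS$ lie in distinct clusters. The other members of these clusters come from $\cE$ or have the form $2b\,\theta^{n_i}$, since all the remaining exponents are at least $1.98N$. At least $r-21$ of these clusters do not meet $\cE$, and each of those contains some $2b\,\theta^{n_i}$. There are only $r-1$ indices $i$, so at least $r-41$ of them contain exactly one. In such a cluster $n_i=n$, and we call the index $i$ \emph{good}. Thus at most $40$ indices are not good, and the numbers $n_i$ with $i$ good are distinct elements of $\cA\cup\cS$.

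\textbf{The edges.}
The monomials $-2bc\,\theta^n$ with $n\in\cB$ also lie in distinct clusters. By Proposition~\ref{prop:paths}(1), these clusters contain no other monomial of $-\Lambda$. Each index $i$ occurs in at most four monomials of the two sums in~\eqref{eq:final}. So at most $20+4\cdot40=180$ of these clusters meet $\cE$ or involve an index that is not good. Each of the others contains a monomial formed from good indices. The exponent of this monomial is a multiple of $\Delta$, so it equals $n$. It is not of the form $n_i$ or $2n_i$. Therefore $n=n_i+n_{i+1}$ with $i$ and $i+1$ good, and $n_i,n_{i+1}\in\cA$ because $n\leq2.2N$.

These pairs $\{n_i,n_{i+1}\}$ are the edges of a graph on $\cA$ with degrees at most $2$, and all but at most $180$ elements of $\cB$ are among its edge sums. By Proposition~\ref{prop:paths}(3), the formula $\Phi$ is satisfiable.
\end{proof}

\begin{thebibliography}{99}

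\bibitem{BBY} I. Binder, M. Braverman and M. Yampolsky, \emph{On computational complexity of Siegel Julia sets}, Comm. Math. Phys. 264 (2006), 317--334.

\bibitem{Br} M. Braverman, \emph{Parabolic Julia sets are polynomial time computable}, Nonlinearity 19 (2006), 1383--1401.

\bibitem{BC} M. Braverman and S. Cook, \emph{Computing over the reals: foundations for scientific computing}, Notices Amer. Math. Soc. 53 (2006), 318--329.

\bibitem{Ca} R. D. Carmichael, \emph{On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$}, Ann. of Math. 15 (1913), 30--70.

\bibitem{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange spectra}, Mathematical Surveys and Monographs 30, Amer. Math. Soc., 1989.

\bibitem{DMM} V. Delecroix, C. Matheus and C. G. Moreira, \emph{Approximations of the Lagrange and Markov spectra}, Math. Comp. 89 (2020), 2521--2536.

\bibitem{EGMR} H. Erazo, R. Guti\'errez-Romo, C. G. Moreira and S. Roma\~na, \emph{Fractal dimensions of the Markov and Lagrange spectra near $3$}, arXiv:2208.14830.

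\bibitem{ELMMV} H. Erazo, D. Lima, C. Matheus, C. G. Moreira and S. Vieira, \emph{$\inf(M\setminus L)=3$}, arXiv:2411.06933.

\bibitem{JMM} L. Jeffreys, C. Matheus and C. G. Moreira, \emph{New gaps on the Lagrange and Markov spectra}, J. Th\'eor. Nombres Bordeaux 36 (2024), 311--338.

\bibitem{Mo} C. G. Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170.

\bibitem{Re} C. Reutenauer, \emph{From Christoffel words to Markoff numbers}, Oxford University Press, 2019.

\bibitem{To} C. A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. 8 (1984), 85--89.

\end{thebibliography}

\end{document}
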